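\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}

\title{Betti Numbers of Fano Smoothings in Dimensions Three and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
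We give closed formulas, in terms of the Minkowski polynomial alone, for the Betti numbers of the Corti--Hacking--Petracci smoothings of Gorenstein toric Fano threefolds. We then consider toric varieties of any dimension that have at worst quasi-ordinary double points in codimension three, and compute the Hodge numbers $h^{1,q}$ of an arbitrary smoothing from the fan. This determines all Hodge numbers of every smoothing of every terminal Gorenstein toric Fano fourfold.
\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry predicts that a Fano manifold $X$ with mirror Laurent polynomial $f$ degenerates to the toric variety $X_P$ given by the spanning fan of the Newton polytope $P$ of $f$. One would like to read off the topology of $X$ from $f$. In dimension three, Corti--Hacking--Petracci~\cite{CHP} construct a smoothing $X$ of $X_P$ from two choices: (A) Minkowski decompositions of the facets of $P$, which amount to a Minkowski polynomial $f$, and (B) mixed subdivisions of the facets. The main theorem of Coates--Corti--da Silva~\cite[Theorem~4]{CCS} states that the Betti numbers of $X$ are independent of (B). It assumes conjectures that have since been proved in~\cite{CHP}. The recipe for the Betti numbers in these papers uses (B), and is confined to threefolds.

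We improve on this in two ways. First, we eliminate (B). Theorem~\ref{thm:three} says that
\[
b_2(X) = \dim\ker A_f - 2, \qquad \chi(X) = \sum_Q \Vol(Q)^2 - \sum_e k_e\ell_e(\ell_e-1).
\]
Here $Q$ runs over the Minkowski summands of the facets, $\ell_e$ and $k_e$ are the lengths of an edge $e$ and of its dual, and $A_f$ is an explicit integer matrix. This also repairs the independence statement. Its proof in~\cite{CCS} passes through the assertion that the Betti numbers of two intermediate varieties are independent of (B), and we give a counterexample to that assertion.

Second, we go beyond dimension three, and there we assume nothing about how the smoothing is constructed. Suppose that every two-dimensional face of the $n$-dimensional reflexive polytope $P$ is a standard triangle or a parallelogram with unit sides. This holds whenever $X_P$ is terminal, in which case $f$ is the sum of the vertex monomials. We glue the faces dual to the edges of $P$ into a cell complex, with reduced Betti numbers $\beta_i$. Theorem~\ref{thm:all} says that every smoothing $X$ of $X_P$ has
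\[
h^{1,1}(X) = \beta_{n-2}-n+1, \qquad h^{1,q}(X) = \beta_{n-1-q} \quad (2 \le q \le n-1).
\]
For $n=4$ we obtain the whole Hodge diamond (Theorem~\ref{thm:four}).

Formulas similar to those of Theorem~\ref{thm:three} were found by Prince~\cite{Prince} for his topological torus fibration models of Fano threefolds. Galkin~\cite{Galkin} identified the smoothings of nodal toric Fano threefolds. In higher dimensions, the numbers $h^{1,q}$ are constant in a family whose special fiber is a $1$-Du Bois local complete intersection, by Friedman--Laza~\cite{FL}; Ning~\cite{Ning} treats strict higher Du Bois fibers. Theorem~\ref{thm:all} does not follow from results of this kind, because in our setting $h^{1,1}$ can jump (\S\ref{ex:jump}). Obstructions to deforming such toric singularities are studied by Altmann--van Straten~\cite{AvS} and Filip--Zalar~\cite{FZ}.

To prove Theorem~\ref{thm:all} we extend the relative cotangent sheaf from the smooth locus of the family to a complex on the total space. We do this by truncated direct images, in the manner of Deligne's perverse coherent sheaves~\cite{AB}. On the toric fiber the complex is explicit, and the cohomology classes that matter are logarithmic derivatives of classes with coefficients in $\cO^\times$. Such classes lift to every infinitesimal deformation, and base change follows. The idea of deducing base change from classes that lift automatically goes back to Du Bois--Jarraud~\cite{DJ}.

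We collect standard tools in \S\ref{sec:tools} and treat threefolds in \S\ref{sec:three}. The higher-dimensional results are stated in \S\ref{sec:higher}, illustrated in \S\ref{sec:examples}, and proved in \S\ref{sec:proof} and \S\ref{sec:four}. For toric geometry we refer to~\cite{CLS}.

\section{Base Change and Double Points} \label{sec:tools}

\subsection{Base change and finiteness}

Write $R=\CC[[t]]$ and $R_k=R/t^k$, and let $\tau_{\le d}$ denote canonical truncation.

\begin{lemma} \label{lem:bc}
Let $A$ be $R$ or $R_k$, and let $K$ be a bounded above complex of $A$-modules.
\begin{enumerate}
\item[(a)] If $H^d(K)\to H^d(K\Lo_A\CC)$ is surjective, then $(\tau_{\le d}K)\Lo_A\CC\cong\tau_{\le d}(K\Lo_A\CC)$.
\item[(b)] Suppose that $A=R$, that $\bigcap_k t^kH^{d+1}(K)=0$, and that $H^d(K\Lo R_k)\to H^d(K\Lo\CC)$ is surjective for all $k$. Then $H^d(K)\to H^d(K\Lo\CC)$ is surjective.
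\end{enumerate}
\end{lemma}

\begin{proof}
Take $K$ to be a complex of free modules. Let $Z$, $B$, $Q$ be the kernel, image and cokernel of $K^d\to K^{d+1}$. In (a), $Z$ surjects onto the cocycles in $K^d\otimes\CC$, so $B\otimes\CC\to K^{d+1}\otimes\CC$ is injective. Thus $\operatorname{Tor}_1(Q,\CC)=0$ and $Q$ is flat. Hence $B$ and $Z$ are flat, and $Z\otimes\CC$ is the space of cocycles. In (b), the image in $H^{d+1}(K)$ of a class that lifts to $R_k$, under the connecting homomorphism, is divisible by $t^{k-1}$.
\end{proof}

The next lemma is a form of Grothendieck's finiteness theorem; compare~\cite{AB}.

\begin{lemma} \label{lem:finite}
Let $W$ be a noetherian Cohen--Macaulay scheme with dualizing sheaf $\omega$, let $Z\subset W$ be closed of codimension at least $r$, and let $j$ be the inclusion of $W\setminus Z$. If $\cE\in D^b_{\mathrm{coh}}(W\setminus Z)$ and $\RHom(\cE,\omega)\in D^{\le1}$, then $R^ij_*\cE$ is coherent for $i\le r-3$.
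\end{lemma}

\begin{proof}
Extend $\RHom(\cE,\omega)$ to $\cF\in D^b_{\mathrm{coh}}(W)$. After truncating, $\cF\in D^{\le1}$. Then $\bar\cE=\RHom(\cF,\omega)$ extends $\cE$, and its local cohomology $\RHom(\cF,R\underline{\Gamma}_Z\omega)$ along $Z$ lies in $D^{\ge r-1}$. So $R^ij_*\cE=\mathcal{H}^i(\bar\cE)$ for $i\le r-3$.
\end{proof}

\subsection{Quasi-ordinary double points}

The cone over a lattice parallelogram with unit sides, placed at height one, defines a \emph{quasi-ordinary double point} (qODP). By~\cite[Lemma~1.13]{CHP}, its product with a torus is $U=Z/\mu_a$, where
\[
Z=\{x_1x_2=x_3x_4\}\times(\CC^\times)^r
\]
and $\mu_a$ acts with weights $(1,-1,b,-b)$, $\gcd(a,b)=1$. The action is free on $Z^{\mathrm{sm}}$.

\begin{lemma} \label{lem:qodp}
For every deformation of $U$ over $R_k$, every $1$-form on $U^{\mathrm{sm}}$ lifts to a relative $1$-form on the smooth locus of the deformation. If $r=0$, every smoothing of the singularity has Milnor fiber homotopy equivalent to the lens space $S^3/\mu_a$.
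\end{lemma}

\begin{proof}
Both $U$ and $Z$ have depth three along their singular loci. So $T^1$ of each is $H^1$ of the tangent sheaf of the smooth locus~\cite{Schlessinger}, and $T^1_U=(T^1_Z)^{\mu_a}$. Equivariant deformations of the hypersurface $Z$ are unobstructed. By induction on $k$, therefore, every deformation of $U$ over $R_k$ is the quotient of an equivariant deformation of $Z$. The sheaf $\Omega^1_Z$ is reflexive, as $Z$ is a hypersurface that is smooth in codimension two. A form on $U^{\mathrm{sm}}$ is thus an invariant K\"ahler form on $Z$, which we can lift and then average. If $r=0$, the same argument shows that $\{x_1x_2-x_3x_4=s\}/\mu_a$ is miniversal.
\end{proof}

\section{A Formula for Threefolds} \label{sec:three}

\subsection{The Corti--Hacking--Petracci smoothing}

Let $P$ be a three-dimensional reflexive polytope. For an edge $e$, write $\ell_e$ for its lattice length and $k_e$ for that of the dual edge. An \emph{$A_n$-triangle}, $n\ge-1$, is a lattice polygon $Q$ equivalent to the convex hull of $(0,0)$, $(0,1)$, $(n+1,0)$. Its normalised area is $\Vol(Q)=n+1$. \emph{Decomposition data} consist of, for each facet:
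\begin{itemize}
\item[(A)] a Minkowski decomposition into $A_n$-triangles, where $n$ may vary;
\item[(B)] a regular fine mixed subdivision subordinate to (A).
\end{itemize}
We call the polygons in (A), over all facets and with repetitions, the \emph{summands}. They are the Newton polygons of the irreducible factors of the facet polynomials of the Minkowski polynomial $f$~\cite{ACGK}. The subdivision (B) is dual to a generic arrangement of tropical curves $T_Q$, one for each summand $Q$ of the facet. Each $T_Q$ is a tree with $\Vol(Q)$ trivalent vertices. These vertices correspond to standard triangles of the subdivision, and the crossings between curves correspond to parallelograms with unit sides.

Each unit segment $c$ of an edge of $P$ meets one leg of one curve $T_Q$ in each of the two adjacent facets. We thus get a graph $\sG$ whose vertices are the summands and whose edges are the unit segments. The segments of $e$ span a bipartite subgraph $\sG_e$. Decomposition data are required to satisfy the \emph{matching condition}: if $k_e=1$ then $\sG_e$ has no multiple edges. For distinct segments $c$, $c'$ of $e$, set
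\[
n_{c,c'}=k_e-\#\{\text{common endpoints of $c$ and $c'$ in $\sG_e$}\}.
\]

The subdivisions define a toric partial resolution $Y\to X_P$ with only qODPs. A lattice point $v$ interior to an edge gives a surface in $Y$ that is ruled over a curve in $X_P$. Let $F_v$ be the class of the ruling.

\begin{theorem}[Corti--Hacking--Petracci] \label{thm:chp}
The variety $Y$ is smoothable. A general smoothing $Y_t$ is a weak Fano threefold, and its anticanonical model $X_t$ is a nodal deformation of $X_P$. The map $Y_t\to X_t$ contracts disjoint $(-1,-1)$-curves. There are $n_{c,c'}$ of them in the class $\sum_v F_v$, summed over the lattice points $v$ separating $c$ from $c'$, for each edge $e$ and each pair $\{c,c'\}$ of its segments, and there are no others.
\end{theorem}

This is~\cite[Theorems~1.17 and~1.20]{CHP}, with the refinement of Theorem~1.20 proved there. The count of curves is the conjecture assumed in~\cite{CCS}.\footnote{The definition of $n_{c,c'}$ in~\cite{CCS} has $\ell_e$ in place of $k_e$. The formula given there for the total number of curves shows that $k_e$ is meant.} By Namikawa~\cite[Theorem~11]{Namikawa}, $X_t$ has a smoothing $X$. This is the smoothing of $X_P$ determined by the decomposition data.

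\subsection{The matrix of a Minkowski polynomial}

Orient the edges of $P$. Given an edge $e$, let $Q_1,Q_2,\dots$ be the summands of the facet on its left that contribute to $e$, and let $a=(a_1\ge a_2\ge\cdots)$ be the lengths that they contribute. Define $Q'_j$ and $b=(b_1\ge b_2\ge\cdots)$ in the same way on the right. In the rational vector space with basis the summands, set
\[
w_e=\sum_i a_i[Q_i]-\sum_j b_j[Q'_j].
\]

\begin{definition} \label{def:matrix}
The matrix $A_f$ has one row for each summand. Each edge $e$ contributes the single column $w_e$, except in the following cases, where it contributes the columns shown.
\begin{enumerate}
\item[(i)] $k_e=2$ and $a=b=(\ell_e)$: \ $\ell_e$ copies of $[Q_1]-[Q'_1]$.
\item[(ii)] $k_e=1$ and $a$ or $b$ equals $(\ell_e)$: \ the $\ell_e$ columns $[Q_i]-[Q'_j]$.
\item[(iii)] $k_e=1$, $a_1,b_1\ge2$ and $a_1+b_1=\ell_e+1$: \ $[Q_1]-[Q'_1]$ and $w_e-[Q_1]+[Q'_1]$.
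\item[(iv)] $k_e=1$ and $a=b=(2,2)$: \ two copies of $w_e/2$.
\end{enumerate}
\end{definition}

\begin{theorem} \label{thm:three}
Let $X$ be the smoothing determined by decomposition data with Minkowski polynomial $f$. Then $b_1(X)=b_5(X)=0$ and
\begin{align*}
b_2(X)=b_4(X)&=\dim\ker A_f-2,\\
b_3(X)&=2\dim\ker A_f-2+\sum_e k_e\ell_e(\ell_e-1)-\sum_Q\Vol(Q)^2.
\end{align*}
In particular the Betti numbers of $X$ are independent of the choices (B).
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:three}}

Since $X$ is Fano, $b_1=b_5=0$. Let $m$ be the number of contracted curves, and let $L\subset H_2(Y_t,\QQ)$ be their span. As $X$ is obtained from $Y_t$ by a conifold transition,
\[
b_2(X)=b_2(Y_t)-\dim L, \qquad \chi(X)=\chi(Y_t)-2m.
\]
The Milnor fibers of the degeneration of $Y_t$ to $Y$ are rational homology $3$-spheres (Lemma~\ref{lem:qodp}). Hence $H^2(Y_t,\QQ)=H^2(Y,\QQ)=\Pic(Y)_\QQ$, and $\chi(Y_t)$ is the number of smooth torus-fixed points of $Y$, which is $\sum_Q\Vol(Q)$. Theorem~\ref{thm:chp} gives
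\[
m=\sum_e\Bigl[k_e\tbinom{\ell_e}{2}-\sum_i\tbinom{a_i}{2}-\sum_j\tbinom{b_j}{2}\Bigr]=\sum_e k_e\tbinom{\ell_e}{2}-\sum_Q\tbinom{\Vol(Q)}{2},
\]
because a two-dimensional summand has sides of lengths $\Vol(Q)$, $1$, $1$. So
\[
\chi(X)=\sum_Q\Vol(Q)^2-\sum_e k_e\ell_e(\ell_e-1),
\]
and it remains to compute $b_2(X)$.

The space $\Pic(Y)_\QQ$ consists of the functions $\varphi$ on the vertices of the subdivision that are affine on each parallelogram, modulo the three-dimensional space of linear functions. Up to a constant, $\varphi$ is determined by the cocycle $\theta=d\varphi$, and every $1$-cocycle on the sphere $\partial P$ is a coboundary. Regard $\theta$ as a flow on the dual graph. The conditions on $\theta$ say that the flow is conserved at trivalent vertices and passes straight through crossings. A flow on the tree $T_Q$ is determined by its outflows along the legs, and the only constraint on these is that they sum to zero. So the cocycles $\theta$ are identified with the cycles $\sum_c\theta(c)\,c$ in $\sG$, and
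\begin{equation} \label{eq:b2Y}
b_2(Y_t)=b_2(Y)=b_1(\sG)-2.
\end{equation}

If $v_\pm$ are the neighbours of $v$ on its edge, the divisor with coefficients $\varphi$ has degree $\varphi(v_-)-2\varphi(v)+\varphi(v_+)$ on $F_v$. Its degree on the class attached to $\{c,c'\}$ is therefore $\pm(\theta(c)-\theta(c'))$. Define \emph{blocks} to be the classes of the equivalence relation on segments generated by $n_{c,c'}>0$. Then $b_2(X)+2$ is the dimension of the space of cycles in $\sG$ that are constant on blocks. It suffices to show that the boundaries of the blocks in $\sG_e$ are the columns in Definition~\ref{def:matrix}. The vertices of $\sG_e$ have degrees $a_i$ and $b_j$, so if there is one block then its boundary is $w_e$.

If $k_e\ge3$ there is one block. If $k_e=2$ then $n_{c,c'}>0$ unless $c$ and $c'$ have the same endpoints. So there is one block unless all segments have the same endpoints. That is case (i), where each segment is a block.

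Let $k_e=1$. Then $\sG_e$ is simple, and $n_{c,c'}>0$ exactly when $c$ and $c'$ are disjoint in $\sG_e$. Counting the edges through $Q_1$ or $Q'_1$ gives $a_1+b_1\le\ell_e+1$. Equality holds if and only if $Q_1Q'_1$ is an edge meeting all the others. If so, and $a_1$ or $b_1$ is $1$, then $\sG_e$ is a star and each edge is a block: this is (ii). If so, and $a_1,b_1\ge2$, then every other edge through $Q_1$ is disjoint from every other edge through $Q'_1$. There are then two blocks, $\{Q_1Q'_1\}$ and the rest: this is (iii).

Suppose finally that $k_e=1$ and $a_1+b_1\le\ell_e$. Then no edge meets all the others, so every block contains two disjoint edges. If there are two different blocks, choose such a pair in each. Each edge of one pair meets both edges of the other, so the four form a $4$-cycle. A further edge would lie outside one of the two blocks, and hence would join two vertices of this cycle. That is impossible in a simple bipartite graph. Thus $\sG_e$ is a $4$-cycle, which happens exactly in case (iv), and the blocks are its two perfect matchings. \qed

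\section{Smoothings in Higher Dimensions} \label{sec:higher}

Let $\Sigma$ be a complete fan in a lattice of rank $n\ge3$, with dual lattice $M$ and toric variety $Y$. Write $U_\sigma$ for the affine chart and $V(\sigma)$ for the orbit closure of a cone $\sigma$. A \emph{smoothing} of $Y$ is the smooth general fiber of a flat projective family over a disc with special fiber $Y$.

\begin{definition}
The fan $\Sigma$ is \emph{nodal} if each of its three-dimensional cones is smooth or defines a qODP.
\end{definition}

Nothing more is required of the larger cones. The fans of the partial resolutions in \S\ref{sec:three} are nodal. So is the fan of any terminal Gorenstein toric variety, because a lattice polygon whose only lattice points are its vertices is a standard triangle or a unit square.

\begin{definition}
Let $\sigma$ be a cone of dimension at least two in a nodal fan. Consider the equivalence relation on the two-dimensional faces of $\sigma$ generated as follows: the three sides of a smooth three-dimensional face of $\sigma$ are equivalent, and so are opposite sides of a singular one. The equivalence classes are the \emph{sheets} of $\sigma$.
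\end{definition}

If $\sigma$ is a face of $\sigma'$, each sheet of $\sigma$ lies in a unique sheet of $\sigma'$. Let $\Xi$ be the cell complex with one copy of the dual cell of $\sigma$, of dimension $n-\dim\sigma$, for each sheet of $\sigma$, attached according to these inclusions. For the spanning fan of a polytope, the dual cells are faces of the polar polytope. In the situation of \S\ref{sec:three}, $\Xi$ is homotopy equivalent to $\sG$. Let $\beta_i$ be the $i$th \emph{reduced} Betti number of $\Xi$.

\begin{theorem} \label{thm:all}
Let $\Sigma$ be nodal, and let $X$ be any smoothing of $Y$. Then $h^{1,0}(X)=h^{1,n}(X)=0$,
\[
h^{1,1}(X)=\beta_{n-2}-n+1, \qquad\text{and}\qquad h^{1,q}(X)=\beta_{n-1-q}\quad\text{for $2\le q\le n-1$.}
\]
\end{theorem}

\begin{theorem} \label{thm:four}
Suppose in addition that $n=4$ and that $-K_Y$ is Cartier and nef. Let $T$ be the sum of $-K_Y\cdot V(\sigma)$ over the smooth three-dimensional cones $\sigma$. Then $h^{p,0}(X)=0$ for $p>0$, and
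\[
h^{1,1}=\beta_2-3,\qquad h^{1,2}=\beta_1,\qquad h^{1,3}=\beta_0,\qquad h^{2,2}=10+4\beta_2-2\beta_1+4\beta_0-\tfrac12T.
\]
This applies to every smoothing of a terminal Gorenstein toric Fano fourfold $X_P$. In that case $T$ is the total length of the edges dual to the triangular faces of $P$.
\end{theorem}

We do not claim that smoothings exist. We also leave two things open: the remaining Hodge numbers when $n\ge5$, and fans in dimension $n\ge4$ that are not nodal. For the latter our results apply only when $X$ is also a smoothing of a nodal partial resolution.

\section{Examples} \label{sec:examples}

\subsection{The Betti numbers of $Y$ and $Y_t$ depend on (B)}

Let $P$ be the Newton polytope of
\[
\frac{(1+x)(1+y)(1+x+y)(1+z)^2}{xyz},
\]
with the decompositions (A) given by this factorisation. It is a reflexive prism of height two over a pentagon with sides of lengths $2,1,1,1,2$. Every edge has $k_e=1$. All $a_i$ and $b_j$ equal $1$, so the matching condition always holds. There are $24$ unit segments. There are $23$ summands, three in each pentagon and $17$ in the rectangles. By \eqref{eq:b2Y}, $b_2(Y)=b_2(Y_t)$ is one less than the number of components of $\sG$.

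If the two pentagons are subdivided in the same way, $\sG$ has five components, one for each factor of the numerator. Now, in one pentagon only, move the tropical curve of $1+x$ across the vertex of the tropical curve of $1+x+y$. This exchanges their two parallel legs, and merges two components of $\sG$. So $b_2(Y)=b_2(Y_t)$ drops from $4$ to $3$.

Thus parts (a) and (b) of~\cite[Theorem~4]{CCS}, which assert that these numbers are independent of (B), are false. The exchange is a Type~II move in the terminology of that paper, and the two subdivisions of the trapezium involved impose different linear conditions on $\varphi$. For either choice, Theorem~\ref{thm:three} gives $\dim\ker A_f=3$, so $b_2(X)=1$ and $b_3(X)=4+18-2=20$. These are the Betti numbers of $V_{10}$.

\subsection{A fourfold with $h^{1,3}\neq0$}

Let $P$ be the Newton polytope of $f=\sum_{i\ne j}x_i/x_j$, $1\le i,j\le5$, in the root lattice $A_4$. It is the Minkowski sum of a simplex and its negative, and its proper faces are products of simplices. The complex $\Xi$ has two components, each a subdivision of the $2$-skeleton of a $4$-simplex. So $(\beta_0,\beta_1,\beta_2)=(1,0,8)$. There are $40$ triangles, each with dual edge of length one. Theorem~\ref{thm:four} gives
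\[
h^{1,1}=5,\qquad h^{1,2}=0,\qquad h^{1,3}=1,\qquad h^{2,2}=26.
\]
This agrees with the description of $X_P$ as a divisor of degree $(1,1,1,1,1)$ in $(\PP^1)^5$.

\subsection{A fourfold whose Picard rank jumps} \label{ex:jump}

Let $Y\subset\PP^8$ be the projective cone over the nodal hyperplane section $\{x_1y_1=x_2y_2\}$ of $\PP^2\times\PP^2$. It is a toric Fano fourfold with $-K_Y=\cO(3)$ and Picard rank one. Its fan is nodal, with seven rays and one singular three-dimensional cone, and $(\beta_0,\beta_1,\beta_2)=(0,0,5)$. The smooth three-dimensional cones give sixteen lines and a conic, so $T=54$. Every smoothing therefore has $h^{1,1}=2$, $h^{1,2}=h^{1,3}=0$ and $h^{2,2}=3$. One smoothing is $\PP^2\times\PP^2$.

\section{The Hodge Numbers $h^{1,q}$ Are Determined by the Fan} \label{sec:proof}

In this section we prove Theorem~\ref{thm:all}. All sheaves are in the Zariski topology.

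\subsection{A complex of vector spaces}

Define complexes
\[
D^q=\bigoplus_{\dim\sigma=q+1}\QQ\quad(q\ge0), \qquad C^q=\bigoplus_{\dim\sigma=q+1}\QQ^{\{\text{sheets of }\sigma\}}\quad(q\ge1).
\]
Here $D$ is the cellular cochain complex of the sphere cut out by $\Sigma$. The differential of $C$ is given by the inclusions of sheets, with the same signs. Thus $H^q(C)=H_{n-1-q}(\Xi,\QQ)$. Summing coefficients gives a surjection $C\to D^{\ge1}$, which is bijective in degree one. Let $B$ be its kernel, and define
\[
I=\bigl[\,M_\QQ\to D^0\to B^2\to B^3\to\cdots\to B^{n-1}\,\bigr]
\]
in degrees $0,\dots,n-1$. The first map evaluates at the primitive generators of the rays. The second is the composite $D^0\to D^1=C^1\to C^2$. Its component at a smooth cone is zero, and its component at a parallelogram $v_1v_2v_3v_4$ is $\pm(\varphi(v_1)-\varphi(v_2)+\varphi(v_3)-\varphi(v_4))$. So $I$ is a complex.

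As a vector space, $I$ has one summand for each cone $\sigma$, with $M_\QQ$ belonging to the zero cone. This summand lies in degree $\dim\sigma$ or $\dim\sigma-1$. Let $I(\sigma)$, $C(\sigma)$, $D(\sigma)$ be the quotient complexes formed from the faces of $\sigma$.

\begin{lemma} \label{lem:I}
\begin{enumerate}
\item[(a)] $H^0(I)=0$, $\dim H^1(I)=\beta_{n-2}-n+1$, and $\dim H^q(I)=\beta_{n-1-q}$ for $2\le q\le n-1$.
\item[(b)] $H^q(I(\sigma))=0$ for $q\ge\max(1,\dim\sigma-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^1(D)=0$, we have $H^1(D^{\ge1})=D^0/\QQ$. The long exact sequence of $0\to B\to C\to D^{\ge1}\to0$ therefore gives $H^1(C)=\ker(I^1\to I^2)/\QQ$, and an exact sequence
\[
0\to H^2(I)\to H^2(C)\to H^2(D)\to H^3(I)\to H^3(C)\to\cdots.
\]
The only higher cohomology of $D$ is $H^{n-1}(D)=\QQ$, and $H^{n-1}(C)$ surjects onto it. This proves (a).

Part (b) is immediate if $\dim\sigma\le3$. Let $c=\dim\sigma\ge4$. The complex $D(\sigma)$ has no higher cohomology, so the same sequence gives $H^q(I(\sigma))=H^q(C(\sigma))$ for $q\ge2$. We must show that
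\[
C(\sigma)^{c-3}\to C(\sigma)^{c-2}\to C(\sigma)^{c-1}\to0
\]
is exact. The first map is the boundary map of a graph. Its vertices are the sheets of facets of $\sigma$, and its edges are the sheets of faces of codimension two. The facets that contain a given two-dimensional face $e$ are connected through codimension-two faces containing $e$. So the vertices containing $e$ all lie in one component. Every three-dimensional face lies in a facet, so equivalent faces $e$ give the same component. The components are therefore the sheets of $\sigma$, as required.
\end{proof}

\subsection{Extending the cotangent sheaf}

Base change of the smoothing gives a flat projective $R$-scheme $\cY$ with special fiber $Y$. Its generic fiber is smooth and has the Hodge numbers of $X$. Put $Y_k=\cY\otimes R_k$.

Let $Y^{(c)}\subset Y$ be the union of the orbits of codimension at most $c$, and let $\cY^{(c)}$ be the union of $Y^{(c)}$ and the generic fiber. These are open sets, and $\cY^{(2)}$ is smooth over $R$. Write $j_c$ for either of the inclusions $Y^{(c-1)}\to Y^{(c)}$ and $\cY^{(c-1)}\to\cY^{(c)}$. For a sheaf $\cG$ on $Y^{(2)}$ or $\cY^{(2)}$, define
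\[
\Theta_2\cG=\cG,\qquad \Theta_c\cG=\tau_{\le c-3}Rj_{c*}\Theta_{c-1}\cG,\qquad \Theta\cG=\Theta_n\cG.
\]
Then $\Theta\cG$ restricts to $\Theta_c\cG$ on the $c$th open set. Put
\[
\cE=\Theta\,\Omega^1_{\cY/R},\qquad \cE_k=\Theta\,\Omega^1_{Y_k/R_k}.
\]
Call a complex $\cF$ on $Y$ \emph{small} if $\cF|_{Y^{(c)}}\in D^{\le c-3}$ for all $c\ge3$. For small $\cF$, adjunction gives
\begin{equation} \label{eq:adj}
\operatorname{Hom}(\cF,\Theta\cG)=\operatorname{Hom}(\cF|_{Y^{(2)}},\cG).
\end{equation}

Define a complex $\cI$ on $Y$ by tensoring the summand of $I$ at $\sigma$ with $\cO_{V(\sigma)}$, and using restriction maps in the differential. Define a subcomplex $\cI'\subset\cI$ in the same way from the constant sheaves $\QQ_{V(\sigma)}$. These are flasque, and $H^*(\cO_{V(\sigma)})=\CC$, so
\begin{equation} \label{eq:global}
R\Gamma(Y,\cI')=I,\qquad R\Gamma(Y,\cI)=I\otimes\CC.
\end{equation}
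On an affine chart, decomposing into torus weights gives
\begin{equation} \label{eq:local}
R\Gamma(U_\sigma,\cI')=I(\sigma),\qquad R\Gamma(U_\sigma,\cI)=\bigoplus_{m\in\sigma^\vee\cap M}I(\sigma\cap m^\perp)\otimes\CC x^m.
\end{equation}
The stalk of $\cI'$ on the orbit of $\sigma$ is also $I(\sigma)$. By Lemma~\ref{lem:I}(b), $\cI$ and $\cI'$ are small.

\begin{lemma} \label{lem:E1}
We have $\cE_1\cong\cI$ and $\RHom(\cI,\omega_Y)\in D^{\le1}$.
\end{lemma}

\begin{proof}
On $Y^{(2)}$ the sheaf $M\otimes\cO$ is the sheaf of logarithmic $1$-forms, and the residue sequence shows that $\cI$ resolves $\Omega^1$. Each $V(\sigma)$ is Cohen--Macaulay of codimension $\dim\sigma$, and occurs in $\cI$ in degree at least $\dim\sigma-1$. This gives the second assertion. It also shows that the local cohomology sheaves of $\cI|_{Y^{(c)}}$ along $Y^{(c)}\setminus Y^{(c-1)}$ vanish in degrees at most $c-2$. As $\cI$ is small, it follows that $\cI|_{Y^{(c)}}\cong\tau_{\le c-3}Rj_{c*}(\cI|_{Y^{(c-1)}})$ for all $c\ge3$.
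\end{proof}

\subsection{Lifting logarithmic classes}

\begin{lemma} \label{lem:lift}
Let $U$ be $Y$ or a chart $U_\sigma$. For all $k$ and $q$, the image of $\HH^q(U,\cE_k)\to\HH^q(U,\cI)$ contains the image of $\HH^q(U,\cI')$.
\end{lemma}

\begin{proof}
Let $\cU_k=\cO_{Y_k}^\times\otimes\QQ$ and $\cJ=t\cO_{Y_k}$. The exponential gives an exact sequence $0\to\cJ\to\cU_k\to\cU_1\to0$. The sheaf $\cJ$ is an iterated extension of copies of $\cO_Y$, and $Y$ is Cohen--Macaulay. Hence $j_{c*}\cJ=\cJ$ and $R^ij_{c*}\cJ=0$ for $1\le i\le c-2$. Applying $\tau_{\le d}$ to a distinguished triangle gives a distinguished triangle if the connecting map from degree $d$ to degree $d+1$ vanishes. So, by induction on $c$, there is a distinguished triangle
\[
\cJ\to\Theta\,\cU_k\to\Theta\,\cU_1\xrightarrow{+1}.
\]
Since $\cJ$ has no higher cohomology on $U$, the map $\HH^q(U,\Theta\,\cU_k)\to\HH^q(U,\Theta\,\cU_1)$ is surjective.

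On $Y^{(2)}$, the complex $\cI'$ resolves the subsheaf of $M_\QQ$ with stalk $\sigma^\perp$ on the orbit of $\sigma$. This maps to $\cU_1$ by $m\mapsto x^m$. By \eqref{eq:adj} the map extends to $\cI'\to\Theta\,\cU_1$. Its composite with $d\log\colon\Theta\,\cU_1\to\cE_1\cong\cI$ agrees with the inclusion $\cI'\subset\cI$ on $Y^{(2)}$. By \eqref{eq:adj} again, they agree on $Y$. Given a class in $\HH^q(U,\cI')$, we can thus map it to $\HH^q(U,\Theta\,\cU_1)$, lift it to $\HH^q(U,\Theta\,\cU_k)$, and apply $d\log\colon\Theta\,\cU_k\to\cE_k$.
\end{proof}

\begin{lemma} \label{lem:Ek}
The natural map $\cE_k\Lo_{R_k}\CC\to\cI$ is an isomorphism. For $c\ge3$, the map $\mathcal{H}^{c-3}(\cE_k)\to\mathcal{H}^{c-3}(\cI)$ is surjective on $Y^{(c)}$.
\end{lemma}

\begin{proof}
We first show that $\HH^{c-3}(U_\sigma,\cE_k)\to\HH^{c-3}(U_\sigma,\cI)$ is surjective when $\dim\sigma=c$. For $c=3$ this is clear if $\sigma$ is smooth, and is Lemma~\ref{lem:qodp} otherwise. Let $c\ge4$. By Lemma~\ref{lem:I}(b), only the weights $m\in\sigma^\perp$ in \eqref{eq:local} contribute to cohomology in degree $c-3$. So the target is generated over $\cO(U_\sigma)$ by $\HH^{c-3}(U_\sigma,\cI')$. The image is a submodule, so Lemma~\ref{lem:lift} gives surjectivity. These charts cover $Y^{(c)}$, which proves the second assertion.

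The first assertion holds on $Y^{(2)}$. Suppose that it holds on $Y^{(c-1)}$, and put $K=R\Gamma(U_\sigma\cap Y^{(c-1)},\cE_k)$ with $\dim\sigma=c$. By the projection formula, $K\Lo_{R_k}\CC=R\Gamma(U_\sigma\cap Y^{(c-1)},\cI)$. We have just verified the hypothesis of Lemma~\ref{lem:bc}(a) with $d=c-3$. Its conclusion is the first assertion on $U_\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

We claim that $\cE$ has coherent cohomology and that $\cE\Lo_R\CC\cong\cI$. Wherever this holds we also have $\cE\Lo_R R_k\cong\cE_k$. Indeed, by Lemma~\ref{lem:Ek} the cone of the natural map is killed by $\Lo_{R_k}\CC$, and so is zero.

The claim holds on $\cY^{(2)}$. Suppose that it holds on $\cY^{(c-1)}$. The scheme $\cY$ is Cohen--Macaulay, and $\RHom(\cE,\omega_\cY)\in D^{\le1}$ on $\cY^{(c-1)}$. At points of the special fiber this follows from Lemma~\ref{lem:E1} and Nakayama's lemma, and on the generic fiber $\cE$ is locally free. The complement of $\cY^{(c-1)}$ in $\cY^{(c)}$ has codimension $c+1$. So $R^ij_{c*}(\cE|_{\cY^{(c-1)}})$ is coherent for $i\le c-2$, by Lemma~\ref{lem:finite}. In particular $\cE$ has coherent cohomology on $\cY^{(c)}$.

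Let $W\subset\cY^{(c)}$ be an affine open set, and put $K=R\Gamma(W\cap\cY^{(c-1)},\cE)$. The module $H^{c-2}(K)$ is finitely generated over $\cO(W)$ and supported on the special fiber, so it is killed by a power of $t$. By Lemma~\ref{lem:Ek}, the map $H^{c-3}(K\Lo R_k)\to H^{c-3}(K\Lo\CC)$ is surjective for every $k$. Parts (b) and (a) of Lemma~\ref{lem:bc} now give $\cE\Lo\CC\cong\cI$ on $W$. This proves the claim.

Finally, let $K=R\Gamma(\cY,\cE)$. Its cohomology is finitely generated over $R$. By \eqref{eq:global} and Lemma~\ref{lem:lift}, the maps
\[
H^q(K\Lo R_k)\to H^q(K\Lo\CC)=H^q(I)\otimes\CC
\]
are all surjective. By Lemma~\ref{lem:bc}(b), $H^q(K)\to H^q(K\Lo\CC)$ is surjective for every $q$. Hence each $H^q(K)$ is torsion-free, and so free of rank $\dim H^q(I)$. This rank is $h^{1,q}(X)$, because $\cE$ restricts to $\Omega^1$ on the generic fiber. Lemma~\ref{lem:I}(a) completes the proof. \qed

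\section{The Hodge Diamond of a Fourfold} \label{sec:four}

It remains to prove Theorem~\ref{thm:four}. By semicontinuity $h^{0,q}(X)=0$ for $q>0$, and Theorem~\ref{thm:all} gives $h^{1,q}(X)$. To find $h^{2,2}(X)$ we show that the Chern number $c_1c_3$ of $X$ equals $T$.

The line bundle $H=-K_Y$ is globally generated and has no higher cohomology. After shrinking the disc, the relative anticanonical bundle is therefore globally generated. A general section cuts out a family of threefolds $S_t$. These are smooth for small $t\neq0$, and $S_0$ is transverse to every torus orbit.

The intersection of $S_0$ with the orbit of $\sigma$, of dimension $d\ge1$, has Euler characteristic $(-1)^{d-1}H^d\cdot V(\sigma)$~\cite{Khovanskii}. The contributions from $d=4$ and $d=3$ cancel, because $H$ is the class of the toric boundary. The singular points of $S_0$ are qODPs, and there are $H\cdot V(\sigma)$ of them for each singular three-dimensional cone $\sigma$. Their Milnor fibers have Euler characteristic zero, by Lemma~\ref{lem:qodp}. Hence
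\[
\chi(S_t)=T-\sum_{\dim\sigma=2}H^2\cdot V(\sigma).
\]
Two general sections cut out a family of surfaces that avoids the singular locus of $Y$. So the Chern number $c_1^2c_2$ of $X$ can be computed on $Y^{\mathrm{sm}}$, where $c_2=\sum_{\dim\sigma=2}V(\sigma)$. It therefore equals the sum displayed above. By adjunction $\chi(S_t)=c_1c_3-c_1^2c_2$, and so $c_1c_3=T$.

On a fourfold, Hirzebruch--Riemann--Roch gives
\[
\chi(\Omega^1_X)=4\chi(\cO_X)-\tfrac1{12}(2c_4+c_1c_3).
\]
Here $\chi(\cO_X)=1$, $\chi(\Omega^1_X)=-h^{1,1}+h^{1,2}-h^{1,3}$, and $c_4=2+2h^{1,1}-4h^{1,2}+2h^{1,3}+h^{2,2}$. Thus
\[
h^{2,2}=22+4h^{1,1}-2h^{1,2}+4h^{1,3}-\tfrac12T,
\]
and substituting the values from Theorem~\ref{thm:all} gives the stated formula. \qed

\begin{thebibliography}{99}

\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin, and A.~Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), Paper 094.

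\bibitem{AvS} K.~Altmann and D.~van Straten, \emph{The polyhedral Hodge number $h^{2,1}$ and vanishing of obstructions}, arXiv:math/9904034.

\bibitem{AB} D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010), 3--29.

\bibitem{CCS} T.~Coates, A.~Corti, and G.~da Silva Jr, \emph{On the topology of Fano smoothings}, arXiv:1912.04383, version of December 2019.

\bibitem{CHP} A.~Corti, P.~Hacking, and A.~Petracci, \emph{Smoothing Gorenstein toric Fano 3-folds}, arXiv:2412.06500.

\bibitem{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{DJ} P.~Du Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 745--747.

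\bibitem{FZ} M.~Filip and A.~Zalar, \emph{Unobstructedness of affine Gorenstein terminal toric fourfolds}, arXiv:2608.24424.

\bibitem{FL} R.~Friedman and R.~Laza, \emph{Higher Du Bois and higher rational singularities}, Duke Math. J. \textbf{173} (2024).

\bibitem{Galkin} S.~Galkin, \emph{Small toric degenerations of Fano threefolds}, arXiv:1809.02705.

\bibitem{Khovanskii} A.~G.~Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. \textbf{12} (1978), 38--46.

\bibitem{Namikawa} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem{Ning} H.~Ning, \emph{Deformations, local freeness, and base change for higher Du Bois singularities}, arXiv:2608.07849.

\bibitem{Prince} T.~Prince, \emph{Lagrangian torus fibration models of Fano threefolds}, arXiv:1801.02997.

\bibitem{Schlessinger} M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

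\end{thebibliography}

\end{document}
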